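\documentclass{amsart}

\usepackage{amsthm, amsmath, amssymb, enumitem, geometry, hyperref, mathrsfs}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\rat}{\mathsf{rat}}
\newcommand{\ra}{\rightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\bbQ}{\mathbf{Q}}
\newcommand{\bbC}{\mathbf{C}}
\newcommand{\bbA}{\mathbf{A}}
\newcommand{\bbG}{\mathbf{G}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Kb}{\mathrm{K}^{\mathrm{b}}}
\newcommand{\Dbc}{\mathrm{D}^{\mathrm{b}}_{\mathrm{c}}}
\newcommand{\DAct}{\mathbf{DA}_{\mathsf{ct}}}
\newcommand{\sM}{\mathscr{M}}
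\newcommand{\sP}{\mathscr{P}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}

\begin{document}

\title[Operations on perverse motives by effacement]{A short construction of the four operations\\ on perverse motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivorra and Morel proved that, over a subfield of $\bbC$, the bounded derived categories of perverse Nori motives form a stable homotopical $2$-functor compatible with the Betti realization. We give a short proof of this theorem, including the construction of the $2$-functor. All the adjoints that are not exact are obtained from a single effacement criterion, which is checked for a hypersurface and for the affine line by forming one cone in each case. No motivic nearby cycles or gluing functors are needed.
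\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Throughout, $k$ is a subfield of $\bbC$, and a variety is a quasi-projective $k$-scheme.

To a variety $X$, Ivorra and Morel attach in~\cite{IM} an abelian category $\sM(X)$ of perverse motives, with a faithful exact functor $\rat$ to perverse sheaves. Their main theorem \cite[Theorem~5.1]{IM} says that $X\mapsto\Db(\sM(X))$ is a stable homotopical $2$-functor and that $\rat$ is a morphism of such $2$-functors. By Ayoub's work~\cite{AyoubI}, this provides the operations $f^*,f_*,f_!,f^!$. The purpose of this article is to give a simpler proof. We start from the definition of $\sM(X)$ and assume no result of~\cite{IM}.

\subsubsection*{The problem and some earlier works}

The category $\sM(X)$ is built from the category $\DAct(X)$ of constructible \'etale motives by a universal construction. Any operation on motives whose Betti realization is perverse $t$-exact therefore acts on it (see Ivorra's~\cite{Ivorra} and Terenzi's~\cite{TerenziUAF}). This covers smooth inverse images and closed direct images. Two problems remain: to find adjoints for these functors on the derived categories, and to make the resulting inverse images compose coherently.

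Ivorra and Morel treat closed immersions by carrying Beilinson's gluing functors~\cite{BeilinsonGlue} over to \'etale motives, with the help of derivators and of Ayoub's logarithmic specialization system. For the direct image along $\bbA^1_Y\ra Y$ they construct a functor, a unit and a counit by hand, again with motivic nearby cycles. Other direct images come from Brown representability and Jouanolou's device, and coherence comes from Ayoub's gluing theorem for $2$-functors.

As far as we know, this has remained the only proof. The theorem is an input to Terenzi's tensor structure~\cite{TerenziTensor}, to Tubach's $\infty$-categorical enhancement~\cite{Tubach} and to Pham's study of nearby functors~\cite{Pham}. Ayoub has defined other categories of Nori motivic sheaves, on which the operations exist formally, but their comparison with $\Db(\sM(X))$ by Jacobsen and Terenzi~\cite{JT} also uses the theorem.

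\subsubsection*{Content of this paper}

Our main tool is Proposition~\ref{prop:criterion}. Let $L$ be an operation on motives which is $t$-exact and fully faithful on sheaves, and whose right adjoint $R$ has perverse amplitude $[0,1]$. We show that $R$ lifts to the derived categories of perverse motives if ${}^pH^1R$ can be effaced by morphisms of \'etale motives. The effacing morphisms need not be functorial, and what is asked of them concerns only their Betti realizations. Ordinary cones in a triangulated category are therefore enough.

Section~\ref{sec:motives} recalls the definition of $\sM(X)$ and lists what we use about motives and sheaves. In Section~\ref{sec:adjoints} we check the criterion for the affine line and for a hypersurface. A \v{C}ech resolution then gives both adjoints of every smooth inverse image and of every closed direct image. In Section~\ref{sec:inverse} we obtain the $2$-functor from a uniqueness statement, which makes a gluing theorem unnecessary. The main theorem (Theorem~\ref{theo:main}) follows in Section~\ref{sec:main} from the conservativity of $\rat$.

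Several ideas are borrowed. Effacement is the method of Beilinson's~\cite{BeilinsonDer} and Nori's~\cite{Nori}, where extension by zero across a hyperplane also plays the main role. Tensoring with unipotent local systems of large rank comes from~\cite{BeilinsonGlue}, and the Kummer motive is the one of Ayoub's~\cite{AyoubII}. Inverse images are defined through graphs and \v{C}ech complexes in Saito's~\cite{Saito}. From~\cite{IM} we keep the general plan of combining smooth morphisms with closed immersions, the use of an enhancement to extend natural transformations from hearts, and a sheaf-theoretic argument pointed out in the proof of Proposition~\ref{prop:line}. What we believe to be new is the criterion, its two applications, and the coherence argument of Proposition~\ref{prop:coherence}.

\section{Categorical preliminaries}\label{sec:cat}

\subsection{The universal abelian factorization}

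Consider a triple $(\cS,\cT,B)$, where $\cS$ is an essentially small triangulated category, $\cT$ is a stable $\infty$-category with a bounded $t$-structure, and $B$ is a triangulated functor from $\cS$ to the homotopy category of $\cT$. We write $\sP$ for the heart of $\cT$ and $H^n$ for its cohomology functors.

The finitely presented additive presheaves on $\cS$ form an abelian category $\mathbf{A}(\cS)$, Freyd's abelian hull, and the Yoneda embedding $\cS\ra\mathbf{A}(\cS)$ is the universal homological functor (see Neeman's book \cite[\S5.1]{Neeman}). Thus $H^0B$ extends to an exact functor $\mathbf{A}(\cS)\ra\sP$. Let $\sM$ be the Serre quotient of $\mathbf{A}(\cS)$ by the kernel of this functor. Then $H^0B$ factors as
\[\cS\xra{h}\sM\xra{\rat}\sP,\]
with $h$ homological and $\rat$ faithful and exact. By the universal property, passing to the opposite triple replaces $\mathbf{A}(\cS)$ and $\sM$ by their opposites. For $A,A'\in\sM$, we call a morphism $\rat A\ra\rat A'$ \emph{motivic} if it is the image of a morphism $A\ra A'$.

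\begin{lemm}\label{lemm:hull}
\begin{enumerate}
\item Every object of $\sM$ is a quotient of some $h(M)$ and a subobject of some $h(M')$.
\item For every $\phi:h(M')\ra h(M)$, there are morphisms $a:M'\ra M_1$ and $s:M\ra M_1$ in $\cS$ such that $h(s)$ is a monomorphism and $h(s)\phi=h(a)$.
\item Let $\psi:\rat A\ra\rat A'$ be a morphism, $e$ an epimorphism with target $A$ and $m$ a monomorphism with source $A'$. If $\rat(m)\,\psi\,\rat(e)$ is motivic, so is $\psi$.
\end{enumerate}
\end{lemm}

\begin{proof}
Every object of $\mathbf{A}(\cS)$ is a quotient of a representable object and, dually, a subobject of one. This gives (1). In (2), write $\phi$ as a fraction $M'\ra G\leftarrow M$ in $\mathbf{A}(\cS)$ whose second arrow becomes invertible in $\sM$, and embed $G$ in a representable object $M_1$. In (3), a preimage of $\rat(m)\,\psi\,\rat(e)$ vanishes on the kernel of $e$ and lands in the image of $m$, since $\rat$ is faithful and exact.
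\end{proof}

\subsection{Liftings}

We regard bounded derived categories as stable $\infty$-categories. Functors between stable $\infty$-categories are assumed exact, and natural transformations are taken up to homotopy. Such a functor has an adjoint as soon as the underlying triangulated functor has one.

The reason for using enhancements is the following fact. If $\mathscr A$ is a small abelian category and $\mathcal C$ is a stable $\infty$-category with a $t$-structure, then restriction is an equivalence
\begin{equation}\label{eq:univ}
\{t\text{-exact functors }\Db(\mathscr A)\ra\mathcal C\}\xra{\ \sim\ }\{\text{exact functors }\mathscr A\ra\mathcal C^\heartsuit\}.
\end{equation}
This is a case of the universal property of $\Db(\mathscr A)$ proved by Bunke, Cisinski, Kasprowski and Winges \cite[Corollary~7.4.12]{BCKW}. It takes the place of Vologodsky's theorem~\cite{Vologodsky} in~\cite{IM}. In particular, $\rat$ extends to a $t$-exact functor $\rat:\Db(\sM)\ra\cT$, which is conservative.

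From now on we consider two triples, distinguished by the indices $1$ and $2$.

\begin{defi}
A lifting of a functor $\Phi:\cT_1\ra\cT_2$ is a functor $F:\Db(\sM_1)\ra\Db(\sM_2)$ with an isomorphism $\theta:\Phi\,\rat\simeq\rat\,F$. Given liftings $F,F'$ of $\Phi,\Phi'$, we say that $\alpha:F\ra F'$ lifts $\mu:\Phi\ra\Phi'$ if the isomorphisms $\theta$ identify $\rat\,\alpha$ with $\mu\,\rat$.
\end{defi}

If $\mu$ is invertible, so is $\alpha$, by conservativity. When $\mu$ is the identity, we call $\alpha$ an \emph{isomorphism of liftings}. We say that $\Phi$ \emph{comes from $\cS$} if we are given a triangulated functor $\Phi_\cS:\cS_1\ra\cS_2$ and an isomorphism $\Phi B\simeq B\Phi_\cS$. We use the same expression for natural transformations.

\begin{lemm}\label{lemm:lift}
\begin{enumerate}
\item Let $F,F'$ be liftings of $t$-exact functors $\Phi,\Phi'$. A transformation $\mu:\Phi\ra\Phi'$ has at most one lifting, and it has one if $\mu_{\rat A}$ is motivic for every $A\in\sM_1$.
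\item A $t$-exact functor $\Phi$ that comes from $\cS$ has a canonical lifting $F$, with an isomorphism $Fh\simeq h\Phi_\cS$ that realizes to the given one. A transformation between composites of such functors lifts if it comes from $\cS$.
\end{enumerate}
\end{lemm}

\begin{proof}
The functors $F,F'$ are $t$-exact, so (1) follows from \eqref{eq:univ}, applied with targets $\Db(\sM_2)$ and $\cT_2$, and from the faithfulness of $\rat$ on $\sM_2$.

In (2), the functor $\Phi_\cS$ and the isomorphism $\Phi H^0B\simeq H^0B\Phi_\cS$ extend to the abelian hulls. They therefore descend to the quotients, and we apply \eqref{eq:univ}. A transformation coming from $\cS$ is motivic on the objects $h(M)$, hence on all objects by Lemma~\ref{lemm:hull}(1) and (3).
\end{proof}

We use the same symbol for $\Phi$, $\Phi_\cS$ and the canonical lifting.

\subsection{A criterion for the existence of adjoints}

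A lifting $F$ of $\Phi$ has a \emph{compatible right adjoint} if $F$ and $\Phi$ have right adjoints $G$ and $\Psi$ and the morphism $\rat\,G\ra\Psi\,\rat$ deduced from $\theta$ is invertible. Then $G$ is a lifting of $\Psi$, and the unit and counit of $(F,G)$ lift those of $(\Phi,\Psi)$. This property is stable under composition and under isomorphism of liftings. Compatible left adjoints are defined dually.

Let $L:\cT_1\ra\cT_2$ be a $t$-exact functor with a right adjoint $R$ of amplitude $[0,1]$. Put $R^q=H^qR:\sP_2\ra\sP_1$. Then $R^0$ is right adjoint to $L$ on the hearts and $R^1$ is right exact. The truncation triangles of $K\in\cT_2$ give natural exact sequences
\begin{equation}\label{eq:ses}
0\ra R^1H^{n-1}K\ra H^nRK\ra R^0H^nK\ra 0,
\end{equation}
in which the epimorphism is adjoint to the image under $H^n$ of the counit $LRK\ra K$.

\begin{prop}\label{prop:criterion}
Suppose moreover that $L$ is fully faithful and comes from $\cS$, and that $L_\cS$ has a right adjoint $R_\cS$ for which $BR_\cS\ra RB$ is invertible. Assume the following condition.
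\begin{enumerate}
\item[\textbf{(E)}] For every $M\in\cS_2$ there is a morphism $M\ra N$ in $\cS_2$ such that, for $n=-1$ and $n=0$, the morphism $H^nBM\ra H^nBN$ is a monomorphism whose image under $R^1$ is zero.
\end{enumerate}
Then $L:\Db(\sM_1)\ra\Db(\sM_2)$ has a compatible right adjoint.
\end{prop}

\begin{proof}
\underline{Step 1}: \emph{The functor $L:\sM_1\ra\sM_2$ has a right adjoint $R^0$ that commutes with $\rat$.}

Given $M\in\cS_2$, choose $N$ as in \textbf{(E)}. Let $Q(M)$ be the image of $h(RM)\ra h(RN)$, and $q_M:h(RM)\ra Q(M)$ the projection. Compare the sequences \eqref{eq:ses} for $BM$ and $BN$, with $n=0$. The map between the left terms is zero and the map between the right terms is injective. Hence $\rat(q_M)$ is identified with the epimorphism
\[H^0RBM\ra R^0H^0BM=R^0\rat\,h(M).\]
By Lemma~\ref{lemm:hull}(3), the counit $LR^0\rat\,h(M)\ra\rat\,h(M)$ comes from a morphism $\varepsilon:LQ(M)\ra h(M)$, because its composite with $\rat\,L(q_M)$ comes from the counit $LRM\ra M$. Likewise, for $s:M\ra M_1$, the morphism $R^0\rat\,h(s)$ comes from a morphism $Q(s):Q(M)\ra Q(M_1)$, which is injective if $h(s)$ is.

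We claim that, for every $C\in\sM_1$, the map
\[\Hom(C,Q(M))\ra\Hom(LC,h(M))\]
induced by $\varepsilon$ is bijective. The corresponding map for the realizations is bijective. So we have to show that, for $\phi:LC\ra h(M)$, the adjoint $\psi:\rat\,C\ra\rat\,Q(M)$ of $\rat(\phi)$ is motivic. Choose an epimorphism $e:h(M')\ra C$. Lemma~\ref{lemm:hull}(2) provides $a:LM'\ra M_1$ and $s:M\ra M_1$, with $h(s)$ injective, such that $h(s)\,\phi\,L(e)=h(a)$. Let $a':M'\ra RM_1$ be adjoint to $a$. Realizing this equality and taking adjoints, we find
\[\rat(Q(s))\,\psi\,\rat(e)=\rat\big(q_{M_1}h(a')\big).\]
Thus $\psi$ is motivic by Lemma~\ref{lemm:hull}(3), and the claim is proved.

The right adjoint is therefore defined, and commutes with $\rat$, on the objects $h(M)$. Both properties pass to kernels, and every object of $\sM_2$ is the kernel of a morphism between two such objects.

\medskip
\underline{Step 2}: \emph{Call $A\in\sM_2$ acyclic if $R^1\rat A=0$. Every object embeds in an acyclic one.}

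Embed $A$ in some $h(M)$ and apply \textbf{(E)}. We get an exact sequence $0\ra A\ra A'\ra C\ra0$ whose boundary map $R^0\rat\,C\ra R^1\rat A$ is surjective. Pull it back along the counit $LR^0C\ra C$ to obtain
\[0\ra A\ra A''\ra LR^0C\ra0.\]
The new boundary map is still surjective, since $R^0LR^0C\ra R^0C$ is a split epimorphism. Moreover $R^1L=0$, because $RL\simeq\Id$ on $\cT_1$. The long exact sequence shows that $A''$ is acyclic.

\medskip
\underline{Step 3}: \emph{Passage to the derived categories.}

Quotients and finite sums of acyclic objects are acyclic, and $R^0$ preserves short exact sequences whose first term is acyclic. Hence every bounded complex has a quasi-isomorphism to a bounded complex $I$ of acyclic objects, and $R^0$ preserves quasi-isomorphisms between complexes of the latter kind. For $C\in\Db(\sM_1)$, it follows that
\[\Hom_{\Db}(LC,I)=\colim\Hom_{\Kb}(LC',I')=\colim\Hom_{\Kb}(C',R^0I')=\Hom_{\Db}(C,R^0I),\]
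where the colimits run over the quasi-isomorphisms $C'\ra C$ and $I\ra I'$ with $I'$ termwise acyclic. So $L$ has a right adjoint, which sends $I$ to $R^0I$. On an acyclic object $A$, the comparison morphism is $\rat\,R^0A\simeq R^0\rat A\ra R\,\rat A$, which is invertible. The acyclic objects generate $\Db(\sM_2)$, so it is invertible everywhere.
\end{proof}

\section{Perverse motives}\label{sec:motives}

\subsection{Definition and standard facts}

For a variety $X$, let $\DAct(X)$ be the triangulated category of constructible \'etale motives with rational coefficients. Let $\Dbc(X)$ be the category of algebraically constructible bounded complexes of $\bbQ$-sheaves on $X(\bbC)$, with the perverse $t$-structure and its heart $\sP(X)$. From now on $H^n$ denotes \emph{perverse} cohomology. Let $B:\DAct(X)\ra\Dbc(X)$ be Ayoub's Betti realization.

\begin{defi}[{\cite[\S2.1]{IM}}]
The category $\sM(X)$ of perverse motives is the category $\sM$ attached to the triple $(\DAct(X),\Dbc(X),B)$.
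\end{defi}

Both $\DAct(-)$ and $\Dbc(-)$ are stable homotopical $2$-functors, with a tensor product and an involutive Verdier duality $\bbD$. The functor $B$ is monoidal and commutes with the operations and with $\bbD$, compatibly with the adjunctions and the connection isomorphisms (see Ayoub's~\cite{AyoubI,AyoubII} and \cite[Th\'eor\`eme~3.19]{AyoubBetti}). We need nothing else about motives. About perverse sheaves we use the following classical facts.

\begin{enumerate}[label=\textbf{(S\arabic*)}]
\item Perverse sheaves have finite length. The functor $f^*[d]$ is $t$-exact if $f$ is smooth of relative dimension $d$. If $f$ is affine, $f_*$ is right $t$-exact; if it is also quasi-finite, $f_*$ and $f_!$ are $t$-exact. If $i$ is a closed immersion defined by one equation, $i^*$ has amplitude $[-1,0]$ and $i^!$ has amplitude $[0,1]$. See \cite[4.1.1, 4.1.3, 4.1.10, 4.2.4, 4.3.1]{BBD}.
\item Let $p:\bbA^1_Y\ra Y$ be the projection. Then $p^*$ is fully faithful, $p_*$ has amplitude $[-1,0]$, and $p^*(H^{-1}p_*K)[1]\ra K$ is a monomorphism for every perverse sheaf $K$. See \cite[4.2.4--4.2.6]{BBD}.
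\item Let $g:X\ra\bbA^1$ be a function, $i:Z\ra X$ its zero locus and $j:U\ra X$ the complement. The shifted nearby cycles form an exact functor $\psi:\sP(U)\ra\sP(Z)$ with a monodromy automorphism $T$, and there are natural isomorphisms
\[H^0i^*j_*K\simeq\Coker(T-1:\psi K\ra\psi K),\qquad\psi(K\otimes g^*\mathscr V)\simeq\psi K\otimes V.\]
Here $\mathscr V$ is a local system on $\bbC^\times$ with fiber $V$, and $T$ acts diagonally on $\psi K\otimes V$. See \cite[\S8.6, Corollary~10.3.13]{KS} or \cite[Chapter~4]{Achar}.
\end{enumerate}

\subsection{The exact operations}\label{subsec:exact}

By Lemma~\ref{lemm:lift} and \textbf{(S1)}, the following functors have canonical liftings: $i_*$ for a closed immersion $i$; $v_!$ and $v_*$ for an affine \'etale morphism $v$; and $f^*=(f^*[d])[-d]$ for a smooth morphism $f$ of relative dimension $d$. Here and below, a relative dimension that is not constant is handled one connected component at a time.

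The same lemma lifts, uniquely, the connection isomorphisms for smooth inverse images, those for closed direct images, and the base change isomorphisms $f^*i_*\simeq i'_*f'^*$. It also lifts the units and counits of $(v_!,v^*)$ and $(v^*,v_*)$, and the triangle identities hold by uniqueness. So $v_!$ and $v_*$ are compatible adjoints of $v^*$.

\begin{lemm}\label{lemm:local}
Let $F:\Db(\sM(Y))\ra\Db(\sM(X))$ be a lifting of a functor that has a right adjoint. Suppose that $X$ has a finite cover by affine open subsets $v:V\ra X$ such that each $v^*F$ has a compatible right adjoint. Then so does $F$. The same holds for left adjoints.
\end{lemm}

\begin{proof}
The hypothesis passes to intersections of members of the cover, by what precedes. The objects of $\Db(\sM(X))$ at which the right adjoint of $F$ is defined and commutes with $\rat$ form a stable subcategory. It contains the objects $v_*K$, for $v$ any such intersection, since $\Hom(F(-),v_*K)=\Hom(v^*F(-),K)$ and likewise for sheaves. These objects generate $\Db(\sM(X))$. Indeed, every $A\in\sM(X)$ has a finite \v{C}ech resolution
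\[0\ra A\ra\bigoplus_a v_{a*}v_a^*A\ra\bigoplus_{a<b}v_{ab*}v_{ab}^*A\ra\cdots,\]
whose exactness is seen on perverse sheaves. For left adjoints, use $v_!$ and reverse the arrows.
\end{proof}

\section{Effacement and adjoint functors}\label{sec:adjoints}

In both of our applications, the monomorphism required in \textbf{(E)} comes from the following observation.

\begin{lemm}\label{lemm:mono}
Let $\Phi$ be a $t$-exact endofunctor of $\Dbc(X)$ and $\delta:\Phi[-1]\ra\Id$ a natural transformation. If $K'$ is a cone of $\delta_K$, then $H^nK\ra H^nK'$ is a monomorphism for every $n$.
\end{lemm}

\begin{proof}
The morphism $\tau_{<n}K\ra K$ induces an isomorphism on $H^n(\Phi(-)[-1])=\Phi H^{n-1}$. By naturality, $H^n(\delta_K)$ factors through $H^n\tau_{<n}K=0$.
\end{proof}

\subsection{The affine line}

\begin{prop}\label{prop:line}
Let $p:\bbA^1_Y\ra Y$ be the projection. Condition \textbf{(E)} holds for $L=p^*[1]$ and $R=p_*[-1]$.
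\end{prop}

\begin{proof}
Let $s$ be a section of $p$ and $u$ the complementary open immersion. We first recall why $p_*u_!u^*$ is $t$-exact; the argument is that of \cite[proof of Proposition~5.2]{IM}. Let $K$ be perverse and $A=H^{-1}p_*u_!u^*K$. By \textbf{(S2)}, $p^*A[1]$ embeds in $u_!u^*K$. Applying the left exact functor $H^{-1}s^*$, we see that $A$ embeds in $H^{-1}s^*u_!u^*K=0$. So $p_*u_!u^*K$ is perverse.

Now let $u_0,u_1$ be the complements of the sections $0$ and $1$, and put $G=u_{0!}u_0^*\oplus u_{1!}u_1^*$. The functors $G$ and $p^*[1]p_*G$ are $t$-exact. The natural morphism $G\ra\Id$ is surjective on perverse sheaves, because the two open subsets cover $\bbA^1_Y$. For $M\in\DAct(\bbA^1_Y)$, define $M\ra N$ as a cone of the composite
\[p^*p_*GM\ra GM\ra M.\]
By Lemma~\ref{lemm:mono}, $H^nBM\ra H^nBN$ is injective. By adjunction, $p_*GM\ra p_*N$ is zero. Since $R^1H^n$ is a subfunctor of $H^{n+1}R$ by \eqref{eq:ses}, the composite
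\[R^1H^nBGM\ra R^1H^nBM\ra R^1H^nBN\]
is zero. The first arrow is surjective, as $R^1$ is right exact. Hence the second one vanishes.
\end{proof}

\subsection{Hypersurfaces}

Let $q:\bbG_m\ra\Spec k$ be the structural morphism. The point $1$ gives a decomposition $q_*\one=\one\oplus W$ in $\DAct(k)$, with $BW=H^1(\bbC^\times,\bbQ)[-1]$. Let $\one\ra\sK$ be a cone of $q^*W\ra q^*q_*\one\ra\one$; this is the Kummer motive. Its realization is a nonsplit extension of the constant sheaf $\bbQ$ by itself. So the fiber of $B\sK$ has a basis $e,e'$, where $e$ is the image of $1$, with $Te=e$ and $Te'=e'+e$.

\begin{prop}\label{prop:hypersurface}
Let $i:Z\ra X$ be the zero locus of a function $g$. Condition \textbf{(E)} holds for $L=i_*$ and $R=i^!$.
\end{prop}

\begin{proof}
Let $j:U\ra X$ be the complement of $Z$. Put $E_m=g^*\sK^{\otimes m}\in\DAct(U)$, with its morphism $\one\ra E_m$.

\medskip
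\underline{Step 1}: \emph{If $K\in\sP(U)$ and $m$ is large, the functor $H^0i^*j_*$ sends $K\ra K\otimes BE_m$ to zero.}

In the fiber $V$ of $B\sK^{\otimes m}$ we have $(T-1)^m(e'^{\otimes m})=m!\,e^{\otimes m}$. Thus the map $\bbQ\ra V$ factors equivariantly through
\[\bbQ\ra V_m=\bbQ[T]/(T-1)^{m+1},\qquad1\mapsto(T-1)^m.\]
By \textbf{(S3)}, it suffices to see that $\psi K\ra\psi K\otimes V_m$ vanishes on $T$-coinvariants. The coinvariants of $\psi K\otimes V_m$ are $\psi K/(T^{-1}-1)^{m+1}\psi K$, and our map is induced by $(T^{-1}-1)^m$. It is zero as soon as the images of $(T^{-1}-1)^m$ and $(T^{-1}-1)^{m+1}$ in $\psi K$ agree. This holds for large $m$, since $\psi K$ has finite length.

\medskip
\underline{Step 2}: Let $M\in\DAct(X)$, and take $m$ large enough for both $j^*H^{-1}BM$ and $j^*H^0BM$. Choose a triangle $C[-1]\ra\one\ra E_m\ra C$, and define $M\ra N$ as a cone of the composite
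\[j_!(j^*M\otimes C)[-1]\ra j_!j^*M\ra M.\]
As $BC$ is a local system, the functor $j_!(j^*(-)\otimes BC)$ is $t$-exact. By Lemma~\ref{lemm:mono}, $H^nBM\ra H^nBN$ is injective.

The restriction of $M\ra N$ to $U$ is isomorphic to $j^*M\ra j^*M\otimes E_m$. By Step~1, the functor $H^0i^*j_*j^*$ sends $H^nBM\ra H^nBN$ to zero for $n=-1,0$. On perverse sheaves, $R^1=H^1i^!$ is a quotient of this functor, by the triangle $i^!\ra i^*\ra i^*j_*j^*\xra{+1}$ and the right $t$-exactness of $i^*$. So $R^1$ sends these two morphisms to zero as well.
\end{proof}

\subsection{Closed immersions and smooth morphisms}

\begin{theo}\label{theo:adjoints}
The liftings $i_*$, for $i$ a closed immersion, and $f^*$, for $f$ a smooth morphism, have compatible left and right adjoints.
\end{theo}

\begin{proof}
First let $L$ be one of the functors of Propositions~\ref{prop:line} and~\ref{prop:hypersurface}. It has a compatible right adjoint by Proposition~\ref{prop:criterion}. For the left adjoint, we apply the same proposition to the opposite triples. The left adjoint $L'$ of $L$, namely $p_\sharp[-1]$ or $i^*$, exists on motives and commutes with $B$. On sheaves it is isomorphic to $\bbD R\,\bbD$, so it has amplitude $[-1,0]$. Condition \textbf{(E)} now asks for a morphism $N\ra M$ such that, for $n=0,1$, the morphism $H^nBN\ra H^nBM$ is an epimorphism sent to zero by $H^{-1}L'$. We obtain one by dualizing a morphism $\bbD M\ra N'$ given by the original condition.

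Let $i:Z\ra X$ be any closed immersion and $v:V\ra X$ an affine open subset. Then $v^*i_*\simeq i'_*v'^*$, where $v':Z\cap V\ra Z$ is an affine open immersion and $i':Z\cap V\ra V$ is a composite of closed immersions defined by one equation. So $v^*i_*$ has compatible adjoints, and Lemma~\ref{lemm:local} applies.

Let $f:X\ra Y$ be smooth. Then $X$ is covered by affine open subsets $v:V\ra X$ such that $fv$ is an \'etale morphism $V\ra\bbA^d_Y$, necessarily affine, followed by $d$ projections of affine lines. So $v^*f^*$ has compatible adjoints, and Lemma~\ref{lemm:local} applies again.
\end{proof}

In particular, for every closed immersion $i$ we now have liftings $i^*$ and $i^!$.

\section{Inverse images}\label{sec:inverse}

A \emph{word} from $X$ to $Y$ is a chain $w=(a_1,\dots,a_n)$ of morphisms $X\xra{a_1}\cdots\xra{a_n}Y$, possibly empty, in which each letter is marked either as a smooth morphism or as a closed immersion. We write $|w|=a_n\circ\dots\circ a_1$. The functor
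\[w^*=a_1^*\cdots a_n^*:\Db(\sM(Y))\ra\Db(\sM(X))\]
is a lifting of the inverse image of sheaves by $|w|$.

Every variety $X$ has a closed immersion $e:X\ra P$ into a smooth variety, for instance into an open subset of a projective space. Hence every $f:X\ra Y$ is the composite of a word, namely
\begin{equation}\label{eq:graph}
X\xra{(e,f)}P\times Y\xra{\pi_Y}Y.
\end{equation}
We have to identify coherently the functors $w^*$ for which $|w|$ is given.

\subsection{Existence of isomorphisms}

Write $w\sim w'$ if $|w|=|w'|$ and the liftings $w^*$ and $w'^*$ are isomorphic. This equivalence relation is compatible with concatenation. By \S\ref{subsec:exact} and adjunction, we have two rules.
\begin{enumerate}[label=(\alph*)]
\item Adjacent letters with the same mark may be composed, and identities may be removed.
\item If $i$ is a closed immersion and $f$ a smooth morphism with the same target, and $i',f'$ are their base changes, then $(i',f)\sim(f',i)$.
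\end{enumerate}
In (b), the morphism $i'^*f^*\ra f'^*i^*$ deduced from $f^*i_*\simeq i'_*f'^*$ lifts the connection isomorphism for sheaves, so it is invertible.

\begin{lemm}\label{lemm:triangle}
Let $t:X\ra E$ be a closed immersion and $f:E\ra Y$ a smooth morphism. If $g=ft$ is smooth or is a closed immersion, then $(t,f)\sim(g)$.
\end{lemm}

\begin{proof}
Suppose first that $g$ is smooth, of relative dimension $d$. By Lemma~\ref{lemm:lift}(1), it suffices to show that the connection isomorphism $\mu:t^*f^*[d]\ra g^*[d]$ is motivic on $\rat A$ for every $A\in\sM(Y)$.

\medskip
\underline{Step 1}: Assume that $X$ is defined in $E$ by one equation and that $f$ has relative dimension $d+1$. Let $j$ be the complement of $t$. The localization triangle
\[t_*g^*[d]\ra j_!j^*f^*[d+1]\ra f^*[d+1]\xra{+1}\]
comes from a functorial triangle of motives, and its three terms are $t$-exact. By Lemma~\ref{lemm:lift}(2), it yields a short exact sequence in $\sM(E)$ when evaluated at $A$. The boundary of this sequence is a morphism $f^*A[d+1]\ra t_*g^*A[d+1]$ in $\Db(\sM(E))$. A short exact sequence of perverse sheaves extends to a triangle in only one way, so this boundary realizes, up to sign and shift, to the adjoint of $\mu$. Since the adjunction $(t^*,t_*)$ is compatible with $\rat$, it follows that $\mu$ is motivic.

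\medskip
\underline{Step 2}: In general, $X$ is covered by finitely many affine open subsets $W$ of $E$ such that $t_W:X\cap W\ra W$ is the pullback of a linear embedding $\bbA^d_Y\ra\bbA^{d+c}_Y$ by an \'etale $Y$-morphism \cite[17.12.2]{EGA}. Let $v:X\cap W\ra X$ be the inclusion. Rules (a) and (b), and $c$ applications of Step~1, give
\[(v,t,f)\sim(t_W,f|_W)\sim(gv)\sim(v,g).\]
So $v^*\mu$ is motivic. Hence the composite of $\mu$ with the realization of the monomorphism $g^*A[d]\ra\bigoplus_vv_*v^*g^*A[d]$ is motivic, and we conclude by Lemma~\ref{lemm:hull}(3).

\medskip
\underline{Step 3}: Suppose now that $g$ is a closed immersion. Let $g',f'$ be the base changes of $g,f$. Then $t=g's$, where $s$ is a section of $f':X\times_YE\ra X$. By (a), (b) and the smooth case, we get $(t,f)\sim(s,g',f)\sim(s,f',g)\sim(g)$.
\end{proof}

\begin{prop}\label{prop:existence}
If $|w|=|w'|$, then $w\sim w'$.
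\end{prop}

\begin{proof}
By Lemma~\ref{lemm:triangle}, each smooth letter can be replaced by its factorization \eqref{eq:graph}. By (b), a projection can be moved past any closed immersion that follows it. By (a), every word is thus equivalent to a word $X\xra{i}E\xra{p}Y$ with $i$ a closed immersion and $p$ smooth. Two such words with the same composite are both equivalent to $X\ra E\times_YE'\ra Y$, by Lemma~\ref{lemm:triangle} and (a).
\end{proof}

\subsection{Coherence}

Call a morphism \emph{special} if it can be written $ig$ with $g$ smooth and $i$ a closed immersion.

\begin{lemm}\label{lemm:rigid}
If $|w|=|w'|$ is special, there is exactly one isomorphism of liftings $w^*\ra w'^*$.
\end{lemm}

\begin{proof}
By Proposition~\ref{prop:existence}, it suffices to show that any automorphism $\alpha$ of the lifting $g^*i^*$ is the identity. The adjunction morphisms $i^*\ra i^*i_*i^*$ and $i^*i_*\ra\Id$ are invertible, as they are so for sheaves. Hence $\alpha$ is determined by $\alpha i_*$, which is an automorphism of the lifting $g^*i^*i_*\simeq g^*$. This functor is $t$-exact up to a shift, so $\alpha i_*$ is the identity by Lemma~\ref{lemm:lift}(1).
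\end{proof}

Suppose that $w'$ is obtained from $w$ by replacing a subword, whose composite is special, by another word with the same composite. Lemma~\ref{lemm:rigid} then gives an isomorphism of liftings $w^*\ra w'^*$, which we call \emph{elementary}. We call \emph{canonical} any composite of elementary isomorphisms. Canonical isomorphisms are stable under inverses and under concatenation with a word on either side.

\begin{prop}\label{prop:coherence}
If $|w|=|w'|$, there is exactly one canonical isomorphism $w^*\ra w'^*$.
\end{prop}

\begin{proof}
Let $f:X\ra Y$ be the common composite and $e:X\ra P$ a closed immersion with $P$ smooth. For a word $u$, let $u_P$ be its product with $P$, and write $\pi$ for all the projections $P\times S\ra S$. Moving $\pi$ past one letter at a time defines a canonical isomorphism
\[\beta_u:\pi^*u^*\ra u_P^*\pi^*.\]
An elementary isomorphism $\alpha:u^*\ra u'^*$ has an elementary counterpart $\alpha_P:u_P^*\ra u'^*_P$, and
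\begin{equation}\label{eq:beta}
\beta_{u'}\circ(\pi^*\alpha)=(\alpha_P\pi^*)\circ\beta_u.
\end{equation}
Indeed, since $\beta$ is defined letter by letter, we may assume that $u$ is the subword being replaced. Then $|u|\circ\pi$ is special, and \eqref{eq:beta} follows from Lemma~\ref{lemm:rigid}. By composition, for every canonical $\alpha$ there is a canonical $\alpha_P$ satisfying \eqref{eq:beta}.

Let $\gamma=(e,\Id):X\ra P\times X$. As $\pi\gamma=\Id$, we have a canonical isomorphism
\[\nu_w:w^*\simeq\gamma^*\pi^*w^*\xra{\gamma^*\beta_w}\gamma^*w_P^*\pi^*,\]
and similarly for $w'$. The words $(\gamma,w_P)$ and $(\gamma,w'_P)$ both have as composite the closed immersion $(e,f)$. So there is a unique isomorphism of liftings $\lambda:\gamma^*w_P^*\ra\gamma^*w'^*_P$, and it is elementary. Then
\[\nu_{w'}^{-1}\circ(\lambda\pi^*)\circ\nu_w:w^*\ra w'^*\]
is canonical. Any canonical $\alpha:w^*\ra w'^*$ is equal to it, by \eqref{eq:beta} and because $\gamma^*\alpha_P=\lambda$.
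\end{proof}

\section{Main theorem}\label{sec:main}

\subsection{Statement of the theorem}

Following Ayoub \cite[D\'efinition~1.4.1]{AyoubI}, a contravariant $2$-functor $\mathsf H^*$ from varieties to triangulated categories is \emph{stable homotopical} if it satisfies the axioms below. In the last two, $p:\bbA^1_X\ra X$ is the projection and $s$ is its zero section.
\begin{enumerate}
\item The category $\mathsf H(\varnothing)$ is zero.
\item Each $f^*$ has a right adjoint $f_*$, and $f^*f_*\ra\Id$ is invertible when $f$ is an immersion.
\item For $f$ smooth, $f^*$ has a left adjoint $f_\sharp$, and the exchange morphism $f'_\sharp g'^*\ra g^*f_\sharp$ is invertible for every base change $g$.
\item The inverse images by a closed immersion and by its open complement are jointly conservative.
\item The unit $\Id\ra p_*p^*$ is invertible.
\item The functor $p_\sharp s_*$ is an equivalence.
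\end{enumerate}
A \emph{morphism} of stable homotopical $2$-functors is a family of triangulated functors that commute with inverse images, compatibly with composition, in such a way that the induced comparison morphisms for the functors $f_\sharp$ are invertible \cite[D\'efinition~3.1]{AyoubBetti}.

\begin{theo}[Ivorra--Morel]\label{theo:main}
There is a contravariant $2$-functor $\mathsf H^*_\sM:X\mapsto\Db(\sM(X))$ on varieties, with isomorphisms $\theta_f:f^*\rat\simeq\rat f^*$ compatible with composition, which restricts to the canonical liftings $f^*$ on smooth morphisms and to the left adjoints of the canonical liftings $i_*$ on closed immersions.

For any such data, $\mathsf H^*_\sM$ is a stable homotopical $2$-functor and $(\rat,\theta)$ is a morphism of stable homotopical $2$-functors. Moreover, $\rat f_*\ra f_*\rat$ is invertible for every $f$.
\end{theo}

\subsection{Proof of the main theorem}

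For each morphism $f$ choose a word $w(f)$ with composite $f$, taking the empty word for identities. Put $f^*=w(f)^*$, and let $\theta_f$ be the structural isomorphism of this lifting. As connection isomorphism $(gf)^*\simeq f^*g^*$, take the canonical one of Proposition~\ref{prop:coherence}. The cocycle and unit conditions compare canonical isomorphisms between the same two words, so they hold. The $\theta_f$ are compatible with composition because canonical isomorphisms are isomorphisms of liftings. For $f$ smooth, or a closed immersion, the canonical isomorphisms $w(f)^*\simeq(f)^*$ identify the restricted $2$-functors with the required ones, by Lemma~\ref{lemm:rigid}. This proves the first assertion.

Now consider any data as in the statement. By \eqref{eq:graph}, each $f^*$ is isomorphic, compatibly with $\theta$, to a composite $i^*\pi^*$ with $i$ a closed immersion and $\pi$ smooth. By Theorem~\ref{theo:adjoints}, it has a compatible right adjoint $f_*=\pi_*i_*$. If $f$ is smooth, the same theorem gives a compatible left adjoint $f_\sharp$. So the adjoints in axioms (2) and (3) exist and commute with $\rat$.

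The morphisms appearing in (2), (3) and (5) are made of units, counits and connection isomorphisms. Hence $\rat$ sends them to the corresponding morphisms for sheaves, which are invertible. As $\rat$ is conservative, they are invertible too. Conservativity also gives (1) and (4). Finally, $p_\sharp s_*$ has the compatible right adjoint $s^!p^*$, by Theorem~\ref{theo:adjoints}. The unit and counit of this adjunction realize to isomorphisms, so they are isomorphisms. This proves (6) and the theorem.\qed

\subsection{Complement to the main theorem}

By \cite[Scholie~1.4.2]{AyoubI}, Theorem~\ref{theo:main} provides the adjoint pairs $(f^*,f_*)$ and $(f_!,f^!)$ on the categories $\Db(\sM(X))$, with their usual relations.

\begin{coro}
The functor $\rat$ commutes with the four operations.
\end{coro}

\begin{proof}
The cases of $f^*$ and $f_*$ are part of Theorem~\ref{theo:main}. Any morphism of stable homotopical $2$-functors commutes with $f_!$ for all $f$, and with $f^!$ for smooth $f$ \cite[Th\'eor\`eme~3.4]{AyoubBetti}. By \eqref{eq:graph}, there remains only $i^!$ for a closed immersion $i$, which is covered by Theorem~\ref{theo:adjoints}.
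\end{proof}

\begin{rema}
The $2$-functor of \cite[\S4]{IM} is obtained by gluing the same two restrictions. The second assertion of Theorem~\ref{theo:main} therefore applies to it, and gives \cite[Theorem~5.1]{IM} exactly as stated there.
\end{rema}

\begin{thebibliography}{BCKW19}

\bibitem[Ach21]{Achar}
P.~N. Achar, \emph{Perverse sheaves and applications to representation theory}, Math. Surveys Monogr. 258, Amer. Math. Soc., 2021.

\bibitem[Ayo07a]{AyoubI}
J.~Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique (I)}, Ast\'erisque 314 (2007).

\bibitem[Ayo07b]{AyoubII}
J.~Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique (II)}, Ast\'erisque 315 (2007).

\bibitem[Ayo10]{AyoubBetti}
J.~Ayoub, \emph{Note sur les op\'erations de Grothendieck et la r\'ealisation de Betti}, J. Inst. Math. Jussieu 9 (2010), 225--263.

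\bibitem[BBD82]{BBD}
A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[BCKW19]{BCKW}
U.~Bunke, D.-C. Cisinski, D.~Kasprowski and C.~Winges, \emph{Controlled objects in left-exact $\infty$-categories and the Novikov conjecture}, arXiv:1911.02338.

\bibitem[Bei87a]{BeilinsonDer}
A.~Beilinson, \emph{On the derived category of perverse sheaves}, Lecture Notes in Math. 1289, Springer, 1987, 27--41.

\bibitem[Bei87b]{BeilinsonGlue}
A.~Beilinson, \emph{How to glue perverse sheaves}, Lecture Notes in Math. 1289, Springer, 1987, 42--51.

\bibitem[EGA]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES 32 (1967).

\bibitem[IM24]{IM}
F.~Ivorra and S.~Morel, \emph{The four operations on perverse motives}, J. Eur. Math. Soc. 26 (2024); arXiv:1901.02096.

\bibitem[Ivo17]{Ivorra}
F.~Ivorra, \emph{Perverse Nori motives}, Math. Res. Lett. 24 (2017), 1097--1131.

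\bibitem[JT25]{JT}
E.~Jacobsen and L.~Terenzi, \emph{A comparison of categories of Nori motivic sheaves}, arXiv:2509.21476.

\bibitem[KS90]{KS}
M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem[Nee01]{Neeman}
A.~Neeman, \emph{Triangulated categories}, Ann. of Math. Stud. 148, Princeton Univ. Press, 2001.

\bibitem[Nor02]{Nori}
M.~V. Nori, \emph{Constructible sheaves}, in: Algebra, arithmetic and geometry (Mumbai, 2000), Tata Inst. Fund. Res., 2002, 471--491.

\bibitem[Pha26]{Pham}
K.~B. Pham, \emph{Motivic nearby functors on perverse Nori motives}, arXiv:2608.17412.

\bibitem[Sai90]{Saito}
M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990), 221--333.

\bibitem[Ter24a]{TerenziTensor}
L.~Terenzi, \emph{Tensor structure on perverse Nori motives}, arXiv:2401.13547.

\bibitem[Ter24b]{TerenziUAF}
L.~Terenzi, \emph{On the functoriality of universal abelian factorizations}, arXiv:2401.13583.

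\bibitem[Tub23]{Tubach}
S.~Tubach, \emph{On the Nori and Hodge realisations of Voevodsky motives}, arXiv:2309.11999.

\bibitem[Vol10]{Vologodsky}
V.~Vologodsky, \emph{On the derived DG functors}, Math. Res. Lett. 17 (2010), 1155--1170.

\end{thebibliography}

\end{document}
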